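# When does high voltage imply stability? A sharp three-quarters law for AC networks, and an impossibility theorem for mixed R/X

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fully coupled AC equations of a meshed network with droop-controlled inverters and constant-power loads. Suppose all lines have the same R/X ratio. Then every synchronous state whose voltage exceeds 3/4 of its no-load value along every line is exponentially stable and unique in its winding class. This holds for all topologies, load sizes and gains, and the constant 3/4 is optimal. If two different R/X ratios are allowed, no smooth, decentralized, clock-free droop controller has any guarantee of this kind. We then give two positive results for arbitrary R/X ratios: one under an explicit load bound, and one using a shared clock.

## 1. The problem and previous results

Simpson-Porco, Dörfler and Bullo [1] proved that quadratic droop control has a stable equilibrium. They assumed that phase angles can be neglected, that R/X is uniform, and that constant-power loads are "sufficiently small". They left open the removal of the decoupling assumption. They also asked for "a simple, decentralized, and provably stable droop-like controller" for non-uniform R/X.

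Behind both questions lies an older one: **is an operating point with healthy voltages necessarily unique and stable?** The best results I know are the following.

- **Decoupled models.** The voltage-only problem is essentially solved [2–4]. The angle-only problem has at most one small-angle solution per winding class [5, 6].
- **Coupled power flow.** Radial networks with uniform R/X are treated in [7, 8]. For meshed networks there are sufficient conditions on the injections, from degree theory [9] and, when all source phasors are fixed, from fixed-point arguments [10].
- **Convexity.** Dvijotham, Low and Chertkov [11] gave a matrix inequality under which the energy function of a meshed network is convex. They reduced it to voltage and angle limits when no two load buses are adjacent. For general networks, their evidence that practical solutions satisfy it is numerical.
- **Inverter stability.** The local certificates of [12, 13] assume uniform R/X and voltage droop at every bus, and they restrict the gains. For non-uniform R/X there are network-dependent conditions for linear networks [14], and certificates that depend on the operating point [15].

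To my knowledge, Theorems A–D below are new. Theorems A and B together give a dichotomy:

> A nonempty set of R/X ratios admits a clock-free droop controller for which near-nominal voltages guarantee stability on every network if and only if the set has one element.

So the open problem of [1] has no unconditional solution in this class. Theorem C solves it under an explicit condition on the data.

## 2. Results

The network is a connected graph with at least two buses. Line $e=ik$ has impedance $z_e\neq0$ in the closed first quadrant. Bus $i$ has voltage $V_i=E_ie^{\mathrm j\theta_i}$, with $E_i>0$, and injects current $I_i$. For a design angle $\varphi$, define the rotated powers (as in [16])

$$Q_i+\mathrm jP_i=e^{\mathrm j\varphi}\bar V_iI_i=\bar V_i\sum_k a_{ik}(V_i-V_k),\qquad a_e=\frac{e^{\mathrm j\varphi}}{z_e},\quad b_e=\operatorname{Re}a_e .$$

For $\varphi=\pi/2$ these are the usual reactive and active powers.

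A *synchronous state* has constant magnitudes and a common constant frequency. States that differ by a common rotation are identified. *Stable* means that the algebraic equations are nondegenerate and that the state is locally exponentially stable modulo rotation. A load is *consuming* if its physical active and reactive demands are nonnegative.

### 2.1 Uniform R/X

Let $\arg z_e=\varphi$ on every line, so that $a_e=b_e>0$. Buses outside a set $F$ have fixed magnitudes $E_i^\circ$ (PV buses). The dynamics are

$$
\begin{aligned}
m_i\ddot\theta_i+D_i\dot\theta_i&=p_i-P_i &&\text{for all } i,\\
\tau_i\dot E_i&=\alpha_iE_i-\beta_iE_i^2-q_i(E_i)-Q_i &&\text{for } i\in F.
\end{aligned}\tag{1}
$$

The assumptions are:

- $p_i,\beta_i\in\mathbb R$ and $m_i,D_i,\tau_i,\alpha_i\ge0$. Also $\sum D_i>0$, and $D_i>0$ whenever $m_i>0$.
- Each $q_i$ is smooth, nonnegative and nondecreasing.
- There is a source: a PV bus, or a bus with $\alpha_i>0$.
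- The linear no-load equations $\beta_iE_i^\circ+\sum_kb_{ik}(E_i^\circ-E_k^\circ)=\alpha_i$, $i\in F$, have a positive solution.

Quadratic droop with gain $K_i>0$ and set point $E_i^*$ is the case $\alpha_i=K_iE_i^*$, $\beta_i=K_i$. Zero time constants give algebraic load buses. Every consuming constant-power load is allowed. In a lossless network, shunt capacitors and reactors enter through $\beta_i$.

The synchronous frequency is $\omega=\sum p_i/\sum D_i$. Replacing $p_i$ by $p_i-D_i\omega$, we assume $\sum p_i=0$.

Put $v_i=E_i/E_i^\circ$ and

$$\nu=\min_{\text{lines } ik}\ \min_{0\le s\le1}\big|(1-s)v_ie^{\mathrm j\theta_i}+s\,v_ke^{\mathrm j\theta_k}\big| .$$

This is the lowest voltage at any point of any line, relative to the no-load voltage at that point. Call a state **high-voltage** if $\nu>3/4$. It suffices, for example, that all $v_i\ge0.8$ and all line angles are at most $40^\circ$.

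The *winding class* of a state is the list of sums of the line angles $\theta_{ik}\in(-\pi,\pi)$ around cycles. It is zero on a tree, and whenever all phases lie in an open half-circle.

Let $d_{ik}=b_{ik}E_i^\circ E_k^\circ$ and $\kappa_i=\alpha_iE_i^\circ$. Let $L$ be the Laplacian with weights $d$, and let $M=L_{FF}+\operatorname{diag}\kappa$. With $q_i^\circ=q_i(E_i^\circ)$, set

$$\Delta=4\|M^{-1}q^\circ\|_\infty,\qquad \Lambda=p^{\mathsf T}L^{+}p,\qquad X_*=\max_i(M^{-1})_{ii}+\max_e\frac1{4d_e}.$$

Here $\Delta$ is the index of [2], and $L^+$ is the pseudoinverse. Terms involving $M$ are zero if $F$ is empty.

**Theorem A (three-quarters law).**

1. Every high-voltage synchronous state of (1) is stable.
2. Each winding class contains at most one such state. When it exists, it is the minimizer of an explicit convex problem.
3. Suppose a trajectory starts with all $v_i\le1$ and has $\inf\nu>3/4$ on its maximal interval of existence. Then it exists for all time and converges exponentially to a high-voltage synchronous state.
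4. A high-voltage synchronous state of winding class zero exists if
$$\tfrac43\Delta+\tfrac{256}{27}X_*\Lambda<1. \tag{2}$$
5. Parts 1 and 2 fail if $3/4$ is replaced by any smaller number. Neither coefficient in (2) can be lowered.

Every synchronous state has $v\le1$, so part 3 covers the transient after a load step of any size. Voltage collapse, loss of synchronism and sustained oscillation each require a sag to 75%.

### 2.2 Non-uniform R/X: impossibility

A *clock-free droop controller* is any smooth system

$$\dot x=f(x,J),\qquad \dot\delta=\omega(x,J),\qquad V=e^{\mathrm j\delta}\,\mathsf v(x,J),\qquad J=e^{-\mathrm j\delta}I,$$

with $x\in\mathbb R^N$, $N\ge 0$, that has two properties.

- It has a nondegenerate no-load state: $f(0,0)=0$, $\mathsf v(0,0)=1$, and $\partial_xf(0,0)$ is invertible.
- Its frequency droops. If $x(J)$ solves $f=0$ near $0$ and $\Omega(J)=\omega(x(J),J)$, then the real derivative $\Omega'(0)$ is nonzero.

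The class contains conventional, rotated and quadratic droop and virtual synchronous machines. It allows filters, inner loops and virtual impedances.

**Theorem B.** Fix such a controller, and unit complex numbers $z_1\ne z_2$ in the closed first quadrant. There is $r_0>0$ such that the following networks exist for every $\varepsilon>0$. All their line impedances are positive multiples of $z_1$ or $z_2$. All their loads are consuming constant-power loads of size at most $\varepsilon$.

1. There is a microgrid with two copies of the inverter and four loads that has exactly two synchronous states in the normal range. The normal range means that the states $x$, and the currents on the lines leaving the inverters, have size at most $r_0$.
   - In the first state, all $|V_i-1|<\varepsilon$ and the inverters deliver equal complex power. The linearization has a positive real eigenvalue.
   - In the second, the inverters are in antiphase, and the voltage vanishes at the midpoint of a line.
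2. There is a power flow problem with one slack bus, one PV bus and two loads that has two distinct solutions, both with all $|V_i-1|<\varepsilon$.

### 2.3 Non-uniform R/X: what can be guaranteed

Now let each line have its own ratio $R/X\in[0,\infty]$, and take $\varphi=\pi/4$. Then $b_e>0$ and $|a_e|\le\sqrt2\,b_e$. There is at least one inverter, and every other bus is an algebraic constant-power load, possibly zero.

First let each inverter run rotated quadratic droop:

$$D_i\dot\theta_i=-P_i,\qquad \tau_i\dot E_i=K_iE_i(1-E_i)-Q_i,\qquad D_i,\tau_i,K_i>0.\tag{3}$$

Let $\Sigma$ be the sum of the apparent powers of the loads, which may have any signs. Let $R_*$ be the largest effective resistance between two buses for the conductances $b_e$. Put $K=\sum K_i$ and $Z=R_*+1/K$. Measure phases from their $D$-weighted mean.

**Theorem C.** If $18Z\Sigma<1$, there is exactly one synchronous state with $\max_i|\log V_i|\le1/9$. It is stable, and it satisfies $\max_i|\log V_i|\le2Z\Sigma$. If $D_i$ is proportional to $K_i$, the physical complex powers $S_i$ of the inverters satisfy

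$$\left|\frac{S_i}{K_i}-\frac{S_k}{K_k}\right|\le 3\,\frac\Sigma K\sqrt{KR_*(1+KR_*)} .$$

With a shared clock, the inverters can instead run the phasor form of quadratic droop, a voltage–current droop in the spirit of [17]:

$$\tau_i\dot V_i=K_i(1-V_i)-e^{\mathrm j\pi/4}I_i .\tag{4}$$

**Theorem D.** With consuming loads of any size, (4) has at most one equilibrium with $\max_i|V_i-1|\le1/30$, and any such equilibrium is exponentially stable. The same uniqueness holds for every power flow problem with one slack bus at voltage 1 and otherwise only consuming loads.

## 3. Proof of Theorem A

### 3.1 The energy

Within one winding class we can choose real phases with $\theta_{ik}=\theta_i-\theta_k+2\pi n_{ik}$, where the integers $n_{ik}$ are fixed. Write $\rho_i=\log v_i$, $w_i=1-v_i$ and $c_{ik}=\cos\theta_{ik}$. The classical energy function is

$$U=\sum_{ik}d_{ik}\Big(\frac{v_i^2+v_k^2}2-v_iv_kc_{ik}\Big)+\sum_{i\in F}\Big(\frac{\kappa_iw_i^2}2+\int_0^{\rho_i}q_i(E_i^\circ e^s)\,ds\Big)-\sum_ip_i\theta_i .$$

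By the no-load equations, the right sides of (1) are $-\partial U/\partial\theta_i$ and $-\partial U/\partial\rho_i$. Reactive balance at $i\in F$, that is $\partial U/\partial\rho_i=0$, reads

$$\kappa_iw_i=\frac{q_i}{v_i}+\sum_kd_{ik}(v_i-v_kc_{ik}).\tag{5}$$

Equivalently,

$$M_{ii}w_i-\sum_kd_{ik}w_k=\sigma_i,\qquad \sigma_i:=\frac{q_i}{v_i}+\sum_kd_{ik}v_k(1-c_{ik})\ge0.\tag{6}$$

Because there is a source, $M$ is positive definite. Its off-diagonal entries are nonpositive. Hence each principal submatrix has a nonnegative inverse, which is strictly positive if the index set is connected.

For a constant $\hat v\ge1$, replacing $w$ by $\hat v-v$ adds $\kappa_i(\hat v-1)\ge0$ to the left side of (6). This gives a **maximum principle**: if (5) holds on $A\subseteq F$ and $v\le\hat v$ off $A$, then $v\le\hat v$ everywhere.

Suppose all $c_{ik}>0$. Differentiate $U$ twice in a direction $(u,\phi)$ of $(\rho,\theta)$, with $u=0$ off $F$, and put $h_i=v_iu_i$. Completing the square on each line and dropping the terms $q_i'\ge0$ gives

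$$U''[u,\phi]\ \ge\ h^{\mathsf T}Hh+\sum_{ik}d_{ik}v_iv_kc_{ik}\big(\phi_i-\phi_k+(u_i+u_k)\tan\theta_{ik}\big)^2.\tag{7}$$

Here $H$ is the symmetric $F\times F$ matrix

$$H_{ii}=\kappa_i\gamma_i+\sum_kd_{ik}\Big(2-\frac{v_k}{v_ic_{ik}}\Big),\qquad H_{ik}=-\frac{d_{ik}}{c_{ik}},\qquad \gamma_i:=2-\frac1{v_i}.$$

For $\kappa=0$ this is the matrix of [11]. The new step is that, at a solution, the vector of voltage drops $w$ itself certifies that $H$ is positive definite.

### 3.2 The key lemma

**Lemma 1.** Suppose $\nu>3/4$, (5) holds on $A\subseteq F$, and $v\le1$ off $A$. Then $v\le1$ everywhere, all $c_{ik}>1/8$, and $H_{AA}\succ0$.

*Proof.* The maximum principle gives $v\le1$.

Fix a line $ik$, and take the point of its normalized segment nearest to $0$. Let $\eta_i,\eta_k$ be the angles of the two endpoints, measured from the direction of that point. Then $v_i\cos\eta_i\ge\nu$ and $v_k\cos\eta_k\ge\nu$. Hence

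$$1+c_{ik}\ \ge\ \cos(\eta_i+\eta_k)+\cos(\eta_i-\eta_k)=2\cos\eta_i\cos\eta_k\ \ge\ \frac{2\nu^2}{v_iv_k}.$$

So $c_{ik}>1/8$. Since $3/4<v_i\le1$, we also get

$$(1+c_{ik})\gamma_iv_k\ \ge\ 2\nu^2\Big[1-\Big(\frac1{v_i}-1\Big)^2\Big]\ >\ \frac98\cdot\frac89=1.\tag{8}$$

For $i\in A$, substitute (5) for $\kappa_iw_i$. Use the identities $\gamma_iv_i+2w_i=1$ and $v_kw_i/v_i+w_k=1-\gamma_iv_k$. This gives

$$
\begin{aligned}
H_{ii}w_i-\sum_k\frac{d_{ik}}{c_{ik}}w_k
&=\frac{\gamma_iq_i}{v_i}+\sum_kd_{ik}\Big[1-\gamma_iv_kc_{ik}-\frac{1-\gamma_iv_k}{c_{ik}}\Big]\\
&=\frac{\gamma_iq_i}{v_i}+\sum_kd_{ik}\frac{1-c_{ik}}{c_{ik}}\Big[(1+c_{ik})\gamma_iv_k-1\Big].
\end{aligned}\tag{9}
$$

By (8), every term in the last line is nonnegative.

Let $C$ be a connected component of the subgraph on $A$. It suffices to prove $H_{CC}\succ0$. By (6),

$$(M_{CC}w_C)_i=\sigma_i+\sum_{k\notin A}d_{ik}w_k\ge0 .$$

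Suppose this vector is zero. Then $v=1$ on $C$ and on its neighbours, and $c_{ik}=1$ on every line meeting $C$. So $H_{CC}=M_{CC}\succ0$.

Otherwise $w_C>0$. Moreover some $i\in C$ has $q_i>0$, or a line with $c_{ik}<1$, or a neighbour $k\notin A$ with $w_k>0$. By (9), $H_{CC}w_C$ is then nonnegative and nonzero. By Perron–Frobenius, the least eigenvalue $\lambda$ of $H_{CC}$ has a positive eigenvector $\xi$. Then $\lambda\,\xi^{\mathsf T}w_C=\xi^{\mathsf T}H_{CC}w_C>0$, so $\lambda>0$. ∎

### 3.3 Stability (part 1)

Apply Lemma 1 with $A=F$. By (7), the Hessian of $U$ is positive semidefinite, and its kernel is spanned by the common rotation. At least one phase is a dynamic variable, so the block of the Hessian belonging to the algebraic variables is positive definite.

Eliminating those variables gives the linearization $\mathsf M\ddot\xi+\mathsf D\dot\xi+\mathsf S\xi=0$. Here $\mathsf M\succeq0$ and $\mathsf D\succ0$ are diagonal. The Schur complement $\mathsf S\succeq0$ has kernel spanned by the rotation $\xi_0$.

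An eigenpair satisfies

$$\lambda^2\,\xi^*\mathsf M\xi+\lambda\,\xi^*\mathsf D\xi+\xi^*\mathsf S\xi=0,$$

so $\operatorname{Re}\lambda<0$ or $\lambda=0$. The zero eigenvalue is simple: a Jordan chain would require $\mathsf S\xi_1=-\mathsf D\xi_0$, which contradicts $\xi_0^{\mathsf T}\mathsf D\xi_0>0$.

### 3.4 Uniqueness (part 2)

Within a winding class, let $\mathcal C$ be the set of $(\rho,\theta)$ with all $|\theta_{ik}|<\pi/2$ and $H\succ0$. As in [11], $\mathcal C$ is convex. Here is a short proof.

The off-diagonal entries of $H$ are nonpositive, so $H\succ0$ exactly when $h^{\mathsf T}Hh>0$ for all nonzero $h\ge0$. For each such $h$, the function $h^{\mathsf T}Hh$ is concave in $(\rho,\theta)$. This is because $e^{-\rho_i}$, $\sec\theta_{ik}$ and $e^{\rho_k-\rho_i}\sec\theta_{ik}$ are log-convex.

By (7), $U$ is strictly convex on $\mathcal C$ modulo rotation. By Lemma 1, every high-voltage synchronous state of the class is a critical point of $U$ lying in $\mathcal C$. It is therefore the unique minimizer of $U$ on $\mathcal C$.

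### 3.5 Trajectories (part 3)

Let $A=\{i\in F:\tau_i=0\}$ and $\hat v(t)=\max(1,\max_{i\notin A}v_i)$. The maximum principle gives $v\le\hat v$ everywhere. At a dynamic bus with $v_i=\hat v$,

$$\frac{\partial U}{\partial\rho_i}=\sum_kd_{ik}v_i(v_i-v_kc_{ik})+\kappa_iv_i(v_i-1)+q_i\ge0,$$

so $\dot v_i\le0$. Hence $\hat v$ never increases, and $v\le1$ throughout.

By Lemma 1, the magnitudes and line angles stay in a compact set, within a single winding class. By Lemma 1 and (7), the algebraic equations are nondegenerate on the closure of the trajectory. Also

$$\frac d{dt}\Big(U+\frac12\sum m_i\dot\theta_i^2\Big)=-\sum D_i\dot\theta_i^2-\sum\tau_iE_i\dot\rho_i^2 .$$

Since $U$ is rotation invariant, it is bounded along the trajectory. So the velocities are bounded, and the solution exists for all time.

By LaSalle's principle, the limit set consists of high-voltage synchronous states. By part 2 it is a single state. By part 1 the convergence is exponential.

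### 3.6 Existence (part 4)

We first show that every high-voltage synchronous state of class zero satisfies

$$1-\nu\le\frac{\Delta}{4\nu}+\frac{X_*\Lambda}{\nu^3}.\tag{10}$$

On a line $e=ik$, let $P_e=d_ev_iv_k\sin\theta_e$. Let $r(s)\ge\nu$ be the modulus along the normalized segment. Uniform motion along a straight line satisfies

$$r''=\frac{(P_e/d_e)^2}{r^3},\qquad \theta_e=\frac{P_e}{d_e}\int_0^1\frac{ds}{r^2}.$$

It follows that $d_e\theta_e^2\le P_e\theta_e/\nu^2$, and that

$$\lambda_e:=d_e(v_i+v_k)(1-c_e)=d_e\int_0^1r''\,ds\le \frac{P_e\theta_e}{\nu}.$$

Put $T=\sum_eP_e\theta_e$. In class zero, Cauchy–Schwarz gives

$$T=p^{\mathsf T}\theta\le\sqrt{\Lambda\,\theta^{\mathsf T}L\theta}\le\sqrt{\Lambda T}/\nu .$$

Thus $T\le\Lambda/\nu^2$ and $\sum_e\lambda_e\le\Lambda/\nu^3$.

Every entry of $M^{-1}$ lies between $0$ and its largest diagonal entry. So (6) gives

$$\max_iw_i\le\frac{\Delta}{4\nu}+\max_i(M^{-1})_{ii}\sum_e\lambda_e .$$

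Inside a line, $r(s)\ge\min(v_i,v_k)-\frac14\int_0^1 r''=\min(v_i,v_k)-\lambda_e/(4d_e)$. Together these prove (10).

Now scale $(p,q)$ by $t\in[0,1]$. Consider the set of $t$ for which a high-voltage state of class zero exists. It contains $0$, and it is open by part 1 and the implicit function theorem.

It is also closed. By compactness, a sequence of such states has a limit with $\nu\ge3/4$ that satisfies (10). At $\nu=3/4$, (10) contradicts (2). Hence the set contains $t=1$.

### 3.7 Sharpness (part 5)

Take one quadratic-droop inverter with $K_1=E_1^*=\tau_1=D_1=1$, $m_1=0$ and magnitude $E$. It feeds an algebraic load $(p,q)$ through a lossless line of weight $b$.

First let $q=0$, and let $\eta$ be the line angle. Then

$$\nu=E_2=E\cos\eta,\qquad bE^2\sin2\eta=2p,\qquad \dot E=G(E):=E(1-E)-p\tan\eta(E).$$

For small $\eta_0>0$, choose $b=1/(3\sin^2\eta_0)$ and $p=3/(16\tan\eta_0)$. Then $E=3/4$, $\eta=\eta_0$ is an equilibrium. It is unstable, because

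$$G'(3/4)=\tfrac12(\sec2\eta_0-1)>0 .$$

Since $G(1)<0$, a second equilibrium lies in $(3/4,1)$. Both have $\nu\ge\frac34\cos\eta_0$, which tends to $3/4$ as $\eta_0\to0$.

Now let $q\ge0$, and note that $\Lambda=p^2/b$. Any equilibrium has $E_2\le E$, and so

$$E(1-E)=q+\frac{p^2+q^2}{bE_2^2}\ge q+\frac{\Lambda}{E^2}.$$

The function $E^3(1-E)-qE^2$ decreases on $[3/4,1]$. A high-voltage state therefore requires $\frac{16}3q+\frac{256}{27}\Lambda<1$. As $b\to\infty$ with $q$ and $\Lambda$ fixed, $\Delta\to4q$ and $X_*\to1$. So (2) becomes necessary in this limit. ∎

## 4. Proof of Theorem B

We build two buses with equal voltage but different marginal losses. We then magnify that difference with a passive circuit that carries no current at equilibrium.

### 4.1 A passive amplifier

Consider a connected network of the allowed lines, with terminals $1,2,o$ and no injections elsewhere. After multiplication by $e^{\mathrm j\pi/4}$, every proper principal submatrix of its admittance matrix has positive definite real part. So the other buses can be eliminated.

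The resulting $3\times3$ matrix is symmetric with zero row sums. Hence there are constants $g,y,z_o$ such that, when a current $\iota$ enters at $o$,

$$V_o=gV_1+(1-g)V_2+z_o\iota,$$

and the currents entering at terminals 1 and 2 are

$$y(V_1-V_2)-g\iota\qquad\text{and}\qquad -y(V_1-V_2)-(1-g)\iota .$$

Scaling all admittances makes $y$ as small as we like without changing the gain $g$.

**Lemma 2.** The achievable gains $g$ are dense in $\mathbb C$.

That networks with two kinds of passive element can have gain above one is classical [18]. With a single R/X ratio, $g\in[0,1]$.

*Proof.* Let $\mathcal G$ be the closure of the set of gains. Swapping terminals 1 and 2 shows that $\mathcal G$ is closed under $g\mapsto1-g$. It is also closed under products: connect a second network across terminals $o$ and $2$ of the first, and let its admittances tend to zero.

Voltage dividers give $[0,1]$ and the numbers $z_2/(sz_1+z_2)$, $s>0$. The arguments of the latter fill an interval, so their powers realize every argument.

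In particular $\mathcal G$ contains some $-c<0$, and hence $1+c>1$. Products then give all positive reals, and so all of $\mathbb C$. ∎

### 4.2 An island with arbitrary frequency response

Connect one inverter to buses 1 and 2 through impedances $z_1$ and $z_2$. At bus $k$ put a load consuming the complex power $\mu z_k$, where $\mu>0$ is small. Attach an amplifier to buses 1 and 2.

Work in the inverter's frame. Let $I_1,I_2$ be the two feeder currents, $J=I_1+I_2$, and $V_k=\mathsf v(x,J)-z_kI_k$. The steady-state equations are $f(x,J)=0$ and

$$I_1=\frac{\mu\bar z_1}{\bar V_1}+y(V_1-V_2)-\iota_1,\qquad I_2=\frac{\mu\bar z_2}{\bar V_2}-y(V_1-V_2)-\iota_2.\tag{11}$$

For now, treat $\iota_1,\iota_2$ as independent parameters.

When $\mu,y,\iota_1,\iota_2$ all vanish, $(x,I_1,I_2)=0$ is a nondegenerate solution. So there is $r_0>0$ such that, for small parameters, exactly one solution has $|x|,|I_1|,|I_2|\le r_0$. It is interior, nondegenerate and smooth in the parameters.

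Let $\iota_1=\iota_2=0$. Multiplying the two equations in (11) by $z_1$ and $z_2$ and subtracting gives

$$V_2-V_1=\mu\big(1/\bar V_1-1/\bar V_2\big)+y(z_1+z_2)(V_1-V_2).$$

For small $\mu$ and $y$, this forces $V_1=V_2=:V_\mu=1+O(\mu)$, independently of $y$. Every amplifier bus then has voltage $V_\mu$.

Let $\ell_k:\mathbb C\to\mathbb R$ be the derivative of the steady frequency $\Omega(J)$ with respect to $\iota_k$, at $y=\iota_1=\iota_2=0$. Consider the variation $(\iota_1,\iota_2)=(\iota,-\iota)$. At $\mu=0$ it gives $dV_1=z_1\iota$ and $dV_2=-z_2\iota$. Adding the two equations in (11) therefore gives

$$dJ=-\mu\sum_k\frac{\bar z_k\,\overline{dV_k}}{\bar V_k^2}=-\mu(\bar z_1^2-\bar z_2^2)\,\bar\iota+O(\mu^2|\iota|).$$

Since $z_1^2\ne z_2^2$ and $\Omega'(0)\ne0$, we have $\ell_1\ne\ell_2$ for all small $\mu>0$. Fix such a $\mu$, small compared with $\varepsilon$.

A current $\iota$ injected at $o$ corresponds to $(\iota_1,\iota_2)=(g\iota,(1-g)\iota)$. Let $\ell$ be the derivative of the frequency with respect to $\iota$. As $y\to0$,

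$$\ell(\iota)\to\ell_2(\iota)+(\ell_1-\ell_2)(g\iota).$$

As $g$ ranges over $\mathbb C$, the right side ranges over all real-linear functionals. Choose $g$ by Lemma 2, and then $y$ small. In this way **$\ell$ can be placed in any prescribed nonempty open set of functionals.**

### 4.3 Part 1

Put $u=V_\mu/z_1$, and choose an island with $\ell(\mathrm ju)<0$. Join the terminals $o$ of two copies $A$ and $B$ by a tie line of impedance $z_1/t$, with $t>0$ small.

Let $\psi=\delta_B-\delta_A$, and let $W=gV_1+(1-g)V_2$ in each island's own frame. The injected currents are

$$\iota_A=\frac{t\,(e^{\mathrm j\psi}W_B-W_A)}{z_1+2tz_o},\qquad \iota_B=-e^{-\mathrm j\psi}\iota_A .$$

For small $t$ and every $\psi$, the equations of the two islands have exactly one solution in the normal range. It is smooth in $(\psi,t)$, and it has

$$\iota_A=tu(e^{\mathrm j\psi}-1)+O(t^2),\qquad \iota_B=tu(e^{-\mathrm j\psi}-1)+O(t^2).$$

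The frequency difference is therefore

$$\Gamma(\psi)=\omega_B-\omega_A=-2t\,\ell(\mathrm ju)\sin\psi+O(t^2),$$

where the error bound holds in the $C^1$ norm.

By symmetry, $\Gamma$ is odd and $2\pi$-periodic. So for small $t$ its zeros are exactly $0$ and $\pi$. These are the synchronous states.

At $\psi=\pi$, the ends of the tie have opposite voltages, so its midpoint has voltage zero. At $\psi=0$, the tie carries no current, the inverters deliver equal power, and all voltages are $1+O(\mu)$.

It remains to linearize at $\psi=0$. The Jacobian of (11) in the currents is close to the identity, so the currents can be eliminated. This leaves an ODE in $(x_A,x_B,\psi)$. Let $\Phi_t$ be the $(x_A,x_B)$ block of its Jacobian.

At $t=0$, the matrix $\Phi_0$ is invertible and the $\psi$ column vanishes. So $0$ is a simple eigenvalue, and it continues to a real eigenvalue $\lambda(t)$. By Schur's formula, the full determinant is $\Gamma'(0)\det\Phi_t$. The product of the other eigenvalues tends to $\det\Phi_0$. Therefore

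$$\lambda(t)=-2t\,\ell(\mathrm ju)+o(t)>0 .$$

### 4.4 Part 2

Use the controller $\mathsf v=1$, $\omega=-\operatorname{Re}J$. This bus has fixed magnitude and active power $-\omega$. Connect $o$ through the impedance $z_1/t$ to a slack bus whose voltage, in the island's frame, is $V_\mu e^{\mathrm j\psi}$. As above,

$$\omega(\psi)-\omega(0)=t\,\ell\big(u(e^{\mathrm j\psi}-1)\big)+O(t^2).$$

The numbers $e^{\mathrm j\mu}-1$ and $e^{2\mathrm j\mu}-1$ are linearly independent over $\mathbb R$. So we can choose $\ell$ to make the leading term positive at $\psi=\mu$ and negative at $\psi=2\mu$.

For small $t$, some $\psi^*\in(\mu,2\mu)$ then gives the same active power as $\psi=0$. Rotate this solution so that the two slack phasors agree. We obtain two distinct solutions of one power flow problem, with all voltages $1+O(\mu)+O(t)$. ∎

## 5. Proof of Theorem C

Write $\psi=\log V=\rho+\mathrm j\theta$. At a bus consuming the complex power $S$, put $s_i=e^{\mathrm j\pi/4}\bar S$ and $D_i=\tau_i=K_i=0$. At inverters put $s_i=0$. The closed loop is $\tau_i\dot E_i+\mathrm jD_i\dot\theta_i=-\mathcal F_i(\psi)$, where

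$$\mathcal F_i=\bar V_i\sum_ka_{ik}(V_i-V_k)+K_iE_i(E_i-1)+s_i .$$

Let $\langle\xi,\zeta\rangle=\operatorname{Re}\sum\xi_i\bar\zeta_i$ and $\mathcal X=\{\zeta:\sum D_i\operatorname{Im}\zeta_i=0\}$. A point $\psi\in\mathcal X$ is a synchronous state exactly when $\mathcal F(\psi)\perp\mathcal X$. With $\nabla_e\zeta=\zeta_i-\zeta_k$, define

$$\|\nabla\zeta\|^2=\sum_eb_e|\nabla_e\zeta|^2,\qquad \|\zeta\|^2=\|\nabla\zeta\|^2+\sum_iK_i(\operatorname{Re}\zeta_i)^2 .$$

Any real vector $u$ has oscillation at most $\sqrt{R_*}\,\|\nabla u\|$. Compare $\operatorname{Re}\zeta$ with its $K$-weighted mean, and $\operatorname{Im}\zeta$ with its $D$-weighted mean. Cauchy–Schwarz gives

$$\|\zeta\|_\infty\le\sqrt Z\,\|\zeta\|\qquad(\zeta\in\mathcal X).\tag{12}$$

**Lemma 3.** Let $\psi,\zeta\in\mathcal X$ and $\delta\le1/9$. If $\|\psi\|_\infty\le\delta$ and $\|\zeta\|_\infty\|\psi\|\le\delta\|\zeta\|$, then

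$$\langle\mathcal F'(\psi)\zeta,\zeta\rangle\ge(1-9\delta)\|\zeta\|^2 .$$

*Proof.* Normalize $\|\zeta\|=1$ and put $N=\|\zeta\|_\infty$, so that $N\|\nabla\psi\|\le\delta$. Differentiating gives

$$\langle\mathcal F'\zeta,\zeta\rangle=\|\nabla(V\zeta)\|^2+\operatorname{Re}\sum_ea_e\nabla_eV\,\overline{\nabla_e(V\zeta^2)}+\sum_iK_i(2E_i^2-E_i)(\operatorname{Re}\zeta_i)^2 .$$

Interpolate $\psi$ and $\zeta$ linearly along each line and integrate. This yields

$$
\begin{aligned}
|\nabla_e(V\zeta)|&\ge(2-e^\delta)|\nabla_e\zeta|-e^\delta N|\nabla_e\psi|,\\
|\nabla_eV|&\le e^\delta|\nabla_e\psi|,\\
|\nabla_e(V\zeta^2)|&\le e^\delta\big(2N|\nabla_e\zeta|+N^2|\nabla_e\psi|\big).
\end{aligned}
$$

For nonnegative numbers, $A\ge B-C$ implies $A^2\ge B^2-2BC$. Also $(2-e^\delta)^2\ge1-3\delta$ and $e^\delta(2-e^\delta)\le1$. So the first term is at least $(1-3\delta)\|\nabla\zeta\|^2-2\delta$.

The second term has modulus at most $\sqrt2e^{2\delta}(2\delta+\delta^2)\le4\delta$. In the third, convexity gives $2E_i^2-E_i\ge1+3\rho_i\ge1-3\delta$. Adding the three bounds proves the lemma. ∎

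**Existence.** Let $\psi\in\mathcal X$ with $\|\psi\|_\infty\le1/9$. Apply Lemma 3 at $t\psi$, with $\zeta=\psi$ and $\delta=t/9$, and integrate over $t\in[0,1]$. Since $\mathcal F(0)=s$,

$$\langle\mathcal F(\psi),\psi\rangle\ge\tfrac12\|\psi\|^2-\Sigma\sqrt Z\,\|\psi\|.\tag{13}$$

Let $\mathcal B=\{\psi\in\mathcal X:\|\psi\|\le2\Sigma\sqrt Z\}$. By (12), $\|\psi\|_\infty\le2Z\Sigma<1/9$ on $\mathcal B$. The right side of (13) vanishes on $\partial\mathcal B$. Brouwer's theorem therefore gives a synchronous state in $\mathcal B$.

**Uniqueness.** By (13), every synchronous state with $\|\psi\|_\infty\le1/9$ lies in $\mathcal B$. On $\mathcal B$, Lemma 3 applies to every $\zeta\in\mathcal X$ with $\delta=2Z\Sigma$. So $\mathcal F$ is strictly monotone there, and the state is unique.

**Stability.** Vectors supported on the load buses lie in $\mathcal X$, so Lemma 3 shows that the algebraic equations are nondegenerate. Take a solution of the linearization, and subtract its $D$-weighted mean phase to get $\zeta=u+\mathrm j\phi\in\mathcal X$. Since $\mathcal F'$ annihilates the common rotation,

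$$\frac d{dt}\,\frac12\sum_i\big(\tau_iE_iu_i^2+D_i\phi_i^2\big)=-\langle\mathcal F'\zeta,\zeta\rangle\le-(1-18Z\Sigma)\|\zeta\|^2 .$$

This gives exponential decay.

**Sharing.** At an inverter, $e^{\mathrm j\pi/4}\bar S_i/K_i=e^{\rho_i}-e^{2\rho_i}-\mathrm j\omega D_i/K_i$. The last term is the same at all inverters. The function $e^\rho-e^{2\rho}$ is $1.5$-Lipschitz on $|\rho|\le1/9$. Finally, $|\rho_i-\rho_k|\le2\Sigma\sqrt{R_*Z}$. These facts give the stated bound. ∎

## 6. Proof of Theorem D

Regard each $K_i$ as a line of weight $a_e=K_i$ to a reference bus at voltage 1. This reduces both statements to a network with one slack bus. With $W=1-V$, the equilibrium equations at the other buses are

$$\sum_ka_{ik}(W_i-W_k)=\frac{s_i}{\bar V_i},\qquad \operatorname{Re}s_i\ge\frac{|s_i|}{\sqrt2}.\tag{14}$$

We claim that if all $|W_i|\le r=1/30$, then every real vector $u$ vanishing at the reference bus satisfies

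$$\sum_i\frac{|s_i|u_i^2}{|V_i|^2}\le0.99\,\|\nabla u\|^2.\tag{15}$$

The proof uses a Caccioppoli-type test function, as in the regularity theory of elliptic systems. Let $c=1/7$ and $\chi=c-\bar W$. Multiply (14) by $\chi_iu_i^2$, sum over $i$, and take real parts.

On the left, interpolate $W$ and $u$ linearly along each line. Line $e$ contributes

$$
\begin{aligned}
\operatorname{Re}\big[a_e\nabla_eW\,\nabla_e(\chi u^2)\big]
&\le b_e\int_0^1\Big(-|\nabla_eW|^2u^2+2\sqrt2\,(c+r)|\nabla_eW||u||\nabla_eu|\Big)\\
&\le2(c+r)^2\,b_e|\nabla_eu|^2 .
\end{aligned}
$$

On the right, $\chi V=c+|W|^2-\bar W-cW$. Hence

$$\operatorname{Re}\frac{s_i\chi_i}{\bar V_i}\ge\frac{|s_i|}{|V_i|^2}\Big(\frac c{\sqrt2}-(1+c)r\Big).$$

Since $2(c+r)^2<0.0621$ and $c/\sqrt2-(1+c)r>0.0629$, inequality (15) follows.

**Uniqueness.** Let $V,V'$ be two solutions in the band, and put $\xi=V-V'$. Then

$$\sum_ka_{ik}(\xi_i-\xi_k)=\frac{s_i\bar\xi_i}{\bar V_i\bar V_i'} .$$

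Pair this with $\xi$. Apply Cauchy–Schwarz, and then (15) with $u=|\xi|$ for both solutions:

$$\|\nabla\xi\|^2\le\sum_i\frac{|s_i||\xi_i|^2}{|V_i||V_i'|}\le0.99\,\|\nabla\xi\|^2 .$$

So $\xi=0$.

**Stability.** The same estimate with $V'=V$ applies to the linearization. It shows that the algebraic block is invertible and that

$$\frac d{dt}\,\frac12\sum_i\tau_i|\xi_i|^2\le-0.01\,\|\nabla\xi\|^2 .$$

This gives exponential stability. ∎

## 7. Scope

As in [1], the network is balanced and quasi-static, and the inverters have no current limits. Theorem A does not cover voltage-dependent $p_i$ or negative $q_i$. Condition (2) is optimal in its form, but it can be conservative on large grids because $\Lambda$ sums over all lines.

The networks in Theorem B are deliberately constructed. They rule out universal guarantees, but do not suggest that typical feeders are unstable. The constants in Theorems C and D are not claimed to be optimal.
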